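\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{On the Edge: How Many Graphs are Ramsey Saturated?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is Ramsey saturated if adding any one of its missing edges increases its Ramsey number. In 2006, Balister, Lehel and Schelp conjectured that, for some $c,\varepsilon>0$, there are at least $cn^{1+\varepsilon}$ non-isomorphic Ramsey saturated graphs on $n$ vertices.

We prove this conjecture in a much stronger form. We show that (a) the number of such graphs is $2^{\Theta(n^2)}$, (b) when $n\log n\ll m\ll n^2$, the number with at most $m$ edges is $(n^2/m)^{(1+o(1))m}$, which matches the count of all graphs with at most $m$ edges, and (c) at least $n^{\Omega(n)}$ of them are connected and bipartite. We also observe that adding an edge to a tree, without creating an odd cycle, can increase its Ramsey number by a constant factor. This disproves another conjecture of the same authors.
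\end{abstract}

\section{Introduction}

The Ramsey number $\R(G)$ of a graph $G$ is the least $N$ for which every red/blue colouring of the edges of $K_N$ contains a monochromatic copy of $G$. Adding an edge to $G$ cannot decrease this parameter, but whether it increases it depends very much on the graph. For example, the star on $n\ge3$ vertices has Ramsey number at most $2n-2$, and any new edge raises this to at least $2n-1$. By contrast, one can add a linear number of suitably placed chords to a long cycle without changing its Ramsey number at all~\cite{SS}.

In 2006, Balister, Lehel and Schelp~\cite{BLS} began a systematic study of this distinction. They called a graph $G$ \emph{Ramsey saturated} if $\R(G+e)>\R(G)$ for every edge $e$ of the complement of $G$, and \emph{Ramsey unsaturated} otherwise. They proved that paths and cycles on at least five vertices are unsaturated, and made several conjectures. Some of these concern the number of saturated graphs, and others concern the edges that can be added to particular sparse graphs.

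As for their number, Balister, Lehel and Schelp conjectured that almost all graphs are unsaturated, but that there are nevertheless constants $c,\varepsilon>0$ for which at least $cn^{1+\varepsilon}$ non-isomorphic graphs on $n$ vertices are saturated. A linear lower bound is easy to obtain. Every value that $\R$ takes on $n$-vertex graphs is attained by a saturated graph, and cliques padded with isolated vertices supply linearly many values.\footnote{See Pavez-Sign\'e, Piga and Sanhueza-Matamala~\cite{PPS} for more on the values that Ramsey numbers can take.} However, counting values can never produce more than $\R(K_n)\le4^n$ examples. Checking directly that a given graph is saturated is also rarely possible, since so few Ramsey numbers are known exactly.

Our first result proves the conjectured superlinear bound, and determines the number of saturated graphs up to a constant factor in the exponent. We write $s(n)$ for the number of isomorphism classes of connected Ramsey saturated graphs on $n$ vertices, and $s(n,m)$ for the number of these that have at most $m$ edges.

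\begin{theorem}\label{thm:dense}
For all sufficiently large $n$, we have $s(n)\ge 2^{n^2/10}$. In particular, there are $2^{\Theta(n^2)}$ non-isomorphic Ramsey saturated graphs on $n$ vertices.
\end{theorem}

For sparser graphs we can determine the constant in the exponent as well. In the range below, the total number of graphs with $n$ vertices and at most $m$ edges is $(n^2/m)^{(1+o(1))m}$. On this scale, then, saturated graphs are as plentiful as they could possibly be.

\begin{theorem}\label{thm:sparse}
If $m=m(n)$ satisfies $n\log n=o(m)$ and $m=o(n^2)$, then
\[ s(n,m)=\left(\frac{n^2}{m}\right)^{(1+o(1))m}. \]
\end{theorem}

The graphs we find in proving these two theorems have superpolynomial Ramsey numbers. Our next result shows that there are also very many saturated graphs which, like the star, are bipartite and have Ramsey number less than $2n$.

\begin{theorem}\label{thm:bip}
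There is a constant $c>0$ such that, for all sufficiently large $n$, there are at least $n^{cn}$ non-isomorphic connected bipartite Ramsey saturated graphs $H$ on $n$ vertices with $\R(H)\le 2n-2$.
\end{theorem}

We now turn to particular sparse graphs. Balister, Lehel and Schelp conjectured that a chord never changes the Ramsey number of a cycle of length at least five, unless it destroys bipartiteness. Skokan and Stein~\cite{SS} confirmed this for all long cycles. The corresponding conjecture for trees, also from~\cite{BLS}, is that $\R(T+e)=\R(T)$ whenever $T$ is a tree on at least five vertices, other than a star, and $T+e$ is bipartite. By combining a theorem of Burr and Erd\H{o}s~\cite{BE} with a colouring of Norin, Sun and Zhao~\cite{NSZ}, we see that this fails by a constant factor.

\begin{theorem}\label{thm:tree}
For every $k\ge100$, there are a tree $T$ on $3k$ vertices and an edge $e$ of its complement such that $T+e$ is bipartite, $\R(T)=4k-1$ and $\R(T+e)\ge 4.2k-20$.
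\end{theorem}

Our counting results do not identify any individual saturated graph. Instead, we start with a large family of graphs, and add edges to each member for as long as its Ramsey number stays the same. The danger is that many members could lead to the same saturated graph. To prevent this, we start from lopsided bipartite graphs, whose Ramsey numbers are nearly as small as their numbers of edges allow. Few edges can be added to such a graph, and so each saturated graph we reach contains only a small part of the family.

Sections~\ref{sec:lb} and~\ref{sec:ub} contain the lower and upper bounds on Ramsey numbers that we need, all of which come from known methods. We carry out the counting and deduce our theorems in Section~\ref{sec:deduce}, and discuss what remains open in Section~\ref{sec:cr}. All logarithms are to base two.

\section{The Lower Bounds}\label{sec:lb}

In this section we describe three colourings, each of which shows that certain edges cannot be added to a graph without increasing its Ramsey number.

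\subsection{Two Classical Colourings}

The first is the random colouring of Erd\H{o}s~\cite{Er}. We state the resulting bound as a restriction on the number of edges.

\begin{prop}\label{prop:random}
Every graph $H$ on $n$ vertices satisfies $e(H)\le n\log\R(H)+1$.
\end{prop}

\begin{proof}
Let $N=\R(H)$, and colour the edges of $K_N$ independently and uniformly at random. The expected number of monochromatic labelled copies of $H$ is at most $N^n2^{1-e(H)}$. Since every colouring contains such a copy, this quantity is at least $1$, and we take logarithms.
\end{proof}

The second, a special case of a construction of Chv\'atal and Harary~\cite{CH}, rules out odd cycles.

\begin{prop}\label{prop:odd}
If $H$ is a connected graph on $n$ vertices with $\R(H)\le2n-2$, then $H$ is bipartite.
\end{prop}

\begin{proof}
Split $K_{2n-2}$ into two blue cliques of order $n-1$, and colour the remaining edges red. Neither clique is large enough to contain $H$, so $H$ must be a subgraph of the red graph, which is bipartite.
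\end{proof}

\subsection{A Colouring for Trees}

The trees in Theorem~\ref{thm:tree} consist of two stars whose centres are at distance three.

\begin{dfn}\label{dfn:tree}
For $k\ge2$, the tree $T_k$ is obtained from a path $uxyv$ by attaching $2k-2$ leaves to $u$ and $k-2$ leaves to $v$.
\end{dfn}

The tree $T_k$ has $3k$ vertices. The only cycle in $T_k+uv$ has length four, so this graph is bipartite. It also contains a spanning double star, which lets us apply the colouring that Norin, Sun and Zhao~\cite{NSZ} built from the line graph of $K_7$.

\begin{prop}\label{prop:k7}
For every $k\ge6$, we have $\R(T_k+uv)\ge4.2k-20$.
\end{prop}

\begin{proof}
Let $p=\lfloor(k-1)/5\rfloor$. We take $21p$ vertices, and label them with the $2$-element subsets of $\{1,\dots,7\}$, using each label $p$ times. An edge is red if the labels of its ends are disjoint, and blue otherwise.

Every vertex has $\binom52p=10p<2k$ red neighbours. As $u$ has degree $2k$ in $T_k+uv$, there is no red copy of this graph.

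The labels of the ends of a blue edge cover at most three elements, so at least $\binom42=6$ labels are disjoint from both. Hence at most $15p<3k$ vertices are joined in blue to at least one end of the edge. Since all $3k$ vertices of $T_k+uv$ are adjacent to an end of $uv$, there is no blue copy either. Thus $\R(T_k+uv)\ge21p+1$, and the result follows from $p\ge(k-5)/5$.
\end{proof}

\section{The Upper Bounds}\label{sec:ub}

In this section we show that the graphs we start from have small Ramsey numbers. The first proposition will be used for Theorems~\ref{thm:dense} and~\ref{thm:sparse}.

\begin{prop}\label{prop:lopsided}
Let $G$ be a bipartite graph on $n$ vertices with classes $A$ and $B$, in which every vertex of $B$ has degree $d\ge1$. Then $\R(G)\le2^{d+3}n^2$.
\end{prop}

Together with Proposition~\ref{prop:random}, this shows that any $n$-vertex graph with the same Ramsey number as $G$ has at most $dn+O(n\log n)$ edges. Since $G$ already has $d|B|$ edges, there is little room for more when $A$ is small.

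The second proposition will be used for Theorem~\ref{thm:bip}.

\begin{prop}\label{prop:star}
Let $F$ be a bipartite graph with at most $n/2000$ vertices and maximum degree at most $3$, and let $u$ be a vertex of $F$ of degree at most $2$. If $G$ is the $n$-vertex graph obtained from $F$ by attaching leaves to $u$, then $\R(G)\le2n-2$.
\end{prop}

In both proofs we first embed a core of the graph, in such a way that the remaining vertices can be added greedily.

\subsection{The Proof of Proposition~\ref{prop:lopsided}}

We use dependent random choice, in the manner of Conlon~\cite{Con} and of Fox and Sudakov~\cite{FS}. What matters for us is that the coefficient of $d$ in the exponent is $1$. We can afford to lose a polynomial factor in $n$, and this keeps the argument short.

Let $N=2^{d+3}n^2$, and consider a colouring of $K_N$. We may assume that at least half of the edges are red. Call a sequence of $d$ vertices, not necessarily distinct, \emph{poor} if its members have fewer than $n$ common red neighbours.

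Let $U$ be the red neighbourhood of a uniformly random vertex, and let $Y$ be the number of poor sequences in $U^d$. Set $\mu=2^{-d-1}N^d$. By convexity, and since $(1-1/N)^d\ge1-d/N\ge1/2$, we have
\[ \mathbb{E}\big[|U|^d\big]\ge\left(\frac{N-1}{2}\right)^d\ge\mu. \]
A given poor sequence lies in $U^d$ with probability less than $n/N$, and so
\[ \mathbb{E}[Y]\le nN^{d-1}=\frac{\mu}{4n}. \]
We may therefore fix an outcome for which $|U|^d-2nY\ge\mu/2$. For this outcome,
\[ Y\le\frac{|U|^d}{2n}\qquad\text{and}\qquad |U|\ge2^{-1-2/d}N\ge\frac N8\ge2n^2. \]

Now map the vertices of $A$ to $U$, independently and uniformly at random. The probability that two of them have the same image is at most $\binom n2/|U|\le1/4$. For each $v\in B$, the images of the $d$ neighbours of $v$ form a uniformly random element of $U^d$, which is poor with probability at most $1/(2n)$. Hence, with probability at least $1/4$, the map is injective and none of these sequences is poor.

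We fix such a map, and embed the vertices of $B$ one at a time. The images of the neighbours of the current vertex have at least $n$ common red neighbours, and at most $n-1$ vertices have been used. We can thus always continue, and we obtain a red copy of $G$. \qed

\subsection{The Proof of Proposition~\ref{prop:star}}

Here the core has linear size, so we appeal to the following density theorem.

\begin{theorem}[Fox and Sudakov~\cite{FS}]\label{thm:FS}
Let $J$ be a bipartite graph with $j$ vertices and maximum degree $\Delta\ge1$, and let $\varepsilon>0$. Every graph with $N\ge8\Delta\varepsilon^{-\Delta}j$ vertices and at least $\varepsilon\binom N2$ edges contains a copy of $J$.
\end{theorem}

Let $N=2n-2$, and consider a colouring of $K_N$. Each vertex has at least $n-1$ neighbours in one of the two colours. We may therefore assume that the set $X$ of vertices with at least $n-1$ red neighbours has size at least $N/2$. Let $\Gamma$ be the spanning subgraph formed by the red edges that meet $X$. Then
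\[ e(\Gamma)\ge\frac{|X|(n-1)}2\ge\frac{N^2}8\ge\frac14\binom N2. \]

Let $J$ consist of two disjoint copies of $F$, together with an edge joining the two copies of $u$. This graph is bipartite, has maximum degree at most $3$, and has at most $n/1000$ vertices. As $F$ is non-empty we have $n\ge2000$, and so $8\cdot3\cdot4^3\cdot n/1000\le N$. By Theorem~\ref{thm:FS}, there is a copy of $J$ in $\Gamma$.

The edge joining the two copies of $u$ has an end in $X$. We thus have a red copy of $F$ in which the image of $u$ has at least $n-1$ red neighbours. At most $|V(F)|-1$ of these neighbours lie in this copy, and the others accommodate the $n-|V(F)|$ leaves. \qed

\section{Deducing Our Results}\label{sec:deduce}

We can now combine the bounds of the last two sections. The three counting theorems rely on the same lemma, which we prove first.

\subsection{Some Common Machinery}

\begin{lemma}\label{lem:count}
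Let $\mathcal F$ be a non-empty family of pairwise non-isomorphic connected graphs, each having $n$ vertices, exactly $f$ edges, and Ramsey number at most $N$. Let $M=\lfloor n\log N\rfloor+1$. Then there are at least
\[ |\mathcal F|\Big/\binom Mf \]
non-isomorphic connected Ramsey saturated graphs $H$ on $n$ vertices with $\R(H)\le N$ and $e(H)\le M$.
\end{lemma}

\begin{proof}
For each $G\in\mathcal F$, consider the graphs on $V(G)$ that contain $G$ and have Ramsey number $\R(G)$, and let $H(G)$ be one with the most edges. Then $H(G)$ is connected and Ramsey saturated. Its Ramsey number is at most $N$, so it has at most $M$ edges by Proposition~\ref{prop:random}.

If $H(G)$ is isomorphic to a given graph $H$, then $G$ is isomorphic to a spanning subgraph of $H$ with $f$ edges. There are at most $\binom Mf$ such subgraphs, and each is isomorphic to at most one member of $\mathcal F$. Hence each isomorphism class contains $H(G)$ for at most $\binom Mf$ graphs $G\in\mathcal F$.
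\end{proof}

Applying this to the graphs of Proposition~\ref{prop:lopsided} gives the following bound.

\begin{cor}\label{cor:count}
Let $a,b,d$ be integers with $a+b=n$ and $2\le d\le a$. Suppose that $t=\lceil a/(d-1)\rceil$ is at most $b$, and let $M=\lfloor n(d+3+2\log n)\rfloor+1$. Then
\[ s(n,M)\ge\frac{1}{n!}\binom ad^{b-t}\Big/\binom{M}{bd}. \]
\end{cor}

\begin{proof}
Take disjoint sets $A$ and $B$ of sizes $a$ and $b$, and fix a vertex $w\in A$. Since $t(d-1)\ge a$, we can cover $A$ by $t$ subsets of size $d$, each containing $w$. We make these the neighbourhoods of $t$ fixed vertices of $B$, and join each of the other vertices of $B$ to an arbitrary set of $d$ vertices of $A$.

This gives $\binom ad^{b-t}$ distinct labelled graphs, of which at most $n!$ lie in any one isomorphism class. Each is connected and has $bd$ edges, and by Proposition~\ref{prop:lopsided} its Ramsey number is at most $2^{d+3}n^2$. We select one graph from each class that occurs, and apply Lemma~\ref{lem:count}.
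\end{proof}

\subsection{The Proof of Theorem~\ref{thm:dense}}

We apply Corollary~\ref{cor:count} with $a=\lfloor n/4\rfloor$, $b=n-a$ and $d=\lfloor n/12\rfloor$. For large $n$ we have $t\le4$, while
\[ M=\left(\frac1{12}+o(1)\right)n^2\qquad\text{and}\qquad bd=\left(\frac34+o(1)\right)M. \]
Let $h(x)=-x\log x-(1-x)\log(1-x)$ be the binary entropy function, and recall that $\log\binom ij=i\,h(j/i)+O(\log i)$. As $\log n!=o(n^2)$, we obtain
\[ \frac{\log s(n)}{n^2}\ge\frac3{16}\,h\!\left(\frac13\right)-\frac1{12}\,h\!\left(\frac34\right)-o(1). \]
Now $h(1/3)=\log3-\frac23$ and $h(3/4)=2-\frac34\log3$. The right-hand side therefore tends to $\frac14\log3-\frac7{24}$, which is greater than $0.104$, and so $s(n)\ge2^{n^2/10}$ for large $n$. The second assertion follows because there are at most $2^{\binom n2}$ graphs on $n$ vertices. \qed

\subsection{The Proof of Theorem~\ref{thm:sparse}}

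Let $L=n^2/m$, so that $L\to\infty$. The number of labelled graphs with $n$ vertices and at most $m$ edges is at most $(eL/2)^m=L^{(1+o(1))m}$, which gives the upper bound.

For the lower bound we make the classes far more lopsided, taking
\[ a=\left\lceil\frac n{\log L}\right\rceil,\qquad b=n-a\qquad\text{and}\qquad d=\left\lfloor\frac mn-2\log n-4\right\rfloor. \]
Since $n\log n=o(m)$, we have $d=(1-o(1))m/n$, and in particular $d\to\infty$. As $d\le n/L$, we also have $a/d\ge L/\log L$. Finally, $t\le a=o(n)$, so $b-t=(1-o(1))n$. Thus Corollary~\ref{cor:count} applies when $n$ is large, and our choice of $d$ ensures that $M\le m$.

Using the estimates $\binom ad\ge(a/d)^d$, $\binom M{bd}\le2^m$ and $n!\le n^n$, we conclude that
\[ \log s(n,m)\ge(b-t)\,d\log\frac{L}{\log L}-m-n\log n=(1-o(1))\,m\log L, \]
as required. \qed

\subsection{The Proof of Theorem~\ref{thm:bip}}

Let $n$ be large, and set $\ell=\lfloor n/8000\rfloor$. For each permutation $\pi$ of $\{1,\dots,\ell\}$, let $F_\pi$ consist of a path $v_1v_2\dots v_{4\ell}$ together with the edges $v_{2i-1}v_{2\ell+2\pi(i)}$ for $1\le i\le\ell$. These $\ell$ edges form a matching, none of them lies on the path, and each joins an odd index to an even one. Hence $F_\pi$ is connected and bipartite, its maximum degree is at most $3$, and $v_1$ has degree $2$.

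Let $G_\pi$ be obtained from $F_\pi$ by attaching $n-4\ell$ leaves to $v_1$. This graph has $f=n-1+\ell$ edges, and Proposition~\ref{prop:star} gives $\R(G_\pi)\le2n-2$.

We next check that few of these graphs are isomorphic. Fix a permutation $\sigma$. Any isomorphism from $G_\pi$ to $G_\sigma$ fixes $v_1$, which is the only vertex of degree greater than $3$. It therefore maps $v_1v_2\dots v_{4\ell}$ to a path on $4\ell$ vertices that starts at $v_1$, and such a path must lie in $F_\sigma$. There are at most $3^{4\ell}$ of these paths, and the edges of $G_\sigma$ between the vertices of the path determine $\pi$. Thus the graphs $G_\pi$ fall into at least
\[ \frac{\ell!}{3^{4\ell}}=n^{(1/8000-o(1))n} \]
isomorphism classes.

We apply Lemma~\ref{lem:count} to a set of representatives of these classes, with $N=2n-2$. We have $M=O(n\log n)$ and $n\le f\le2n$, so
\[ \binom Mf\le\left(\frac{eM}{f}\right)^f=2^{O(n\log\log n)}=n^{o(n)}. \]
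This yields $n^{(1/8000-o(1))n}$ non-isomorphic connected Ramsey saturated graphs on $n$ vertices, each with Ramsey number at most $2n-2$. By Proposition~\ref{prop:odd}, all of them are bipartite. \qed

\subsection{The Proof of Theorem~\ref{thm:tree}}

Burr and Erd\H{o}s~\cite{BE} considered the tree formed by attaching $i-2$ and $j-2$ leaves to the two ends of a path on four vertices, where $i\ge j\ge2$. They proved that its Ramsey number is $\max(2i-1,\,i+2j-1)$. Taking $i=2k$ and $j=k$ gives $\R(T_k)=4k-1$. We have seen that $T_k+uv$ is bipartite, and Proposition~\ref{prop:k7} gives $\R(T_k+uv)\ge4.2k-20$. \qed

\section{Concluding Remarks}\label{sec:cr}

We have shown that Ramsey saturated graphs are far more numerous than the conjectured lower bound suggests. Theorems~\ref{thm:dense} and~\ref{thm:sparse} hold, with the same constants, for any fixed number $q\ge2$ of colours. Indeed, writing $\R_q$ for the $q$-colour Ramsey number, the proofs of Propositions~\ref{prop:random} and~\ref{prop:lopsided} give $e(H)\le n\log_q\R_q(H)+1$ and $\R_q(G)\le8n^2q^d$. Corollary~\ref{cor:count} therefore remains valid as stated.

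We have not settled the conjecture of Balister, Lehel and Schelp that almost all graphs are Ramsey unsaturated. Theorem~\ref{thm:sparse} shows that among sparser graphs the saturated ones cannot be very rare, and it is natural to ask whether the same is true of all graphs. That is, do we have $s(n)=2^{(1/2-o(1))n^2}$? We have not optimised the constant in Theorem~\ref{thm:dense}, but starting from bipartite graphs cannot take it beyond $1/4$. It would suffice to show, for each $\varepsilon>0$, that almost every graph has a smaller Ramsey number than each of the graphs obtained from it by adding $\varepsilon n^2$ edges.

At the other extreme, Proposition~\ref{prop:random} never gives a bound of fewer than $n\log n$ edges, and so our method says nothing about $s(n,m)$ when $m=o(n\log n)$. In particular, it would be interesting to know whether there is a constant $C$ for which $s(n,Cn)$ grows superexponentially.

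Finally, Theorem~\ref{thm:tree} exhibits one edge that increases the Ramsey number of a tree while keeping it bipartite, but it does not show that the tree is saturated. We do not know whether every large tree other than a star is Ramsey unsaturated.

\begin{thebibliography}{9}

\bibitem{BLS} P.~Balister, J.~Lehel and R.~H.~Schelp. Ramsey unsaturated and saturated graphs. \emph{J. Graph Theory}, 51:22--32, 2006.

\bibitem{BE} S.~A.~Burr and P.~Erd\H{o}s. Extremal Ramsey theory for graphs. \emph{Utilitas Math.}, 9:247--258, 1976.

\bibitem{CH} V.~Chv\'atal and F.~Harary. Generalized Ramsey theory for graphs. III. Small off-diagonal numbers. \emph{Pacific J. Math.}, 41:335--345, 1972.

\bibitem{Con} D.~Conlon. Hypergraph packing and sparse bipartite Ramsey numbers. \emph{Combin. Probab. Comput.}, 18:913--923, 2009.

\bibitem{Er} P.~Erd\H{o}s. Some remarks on the theory of graphs. \emph{Bull. Amer. Math. Soc.}, 53:292--294, 1947.

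\bibitem{FS} J.~Fox and B.~Sudakov. Density theorems for bipartite graphs and related Ramsey-type results. \emph{Combinatorica}, 29:153--196, 2009.

\bibitem{NSZ} S.~Norin, Y.~R.~Sun and Y.~Zhao. Asymptotics of Ramsey numbers of double stars. arXiv:1605.03612, 2016.

\bibitem{PPS} M.~Pavez-Sign\'e, S.~Piga and N.~Sanhueza-Matamala. Ramsey numbers with prescribed rate of growth. \emph{Electron. J. Combin.}, 30(3), 2023.

\bibitem{SS} J.~Skokan and M.~Stein. Cycles are strongly Ramsey-unsaturated. \emph{Combin. Probab. Comput.}, 23:607--630, 2014.

\end{thebibliography}

\end{document}
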